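\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\N}{\mathbb{N}}
\begin{document}
\title{A Dichotomy for Public Goods Games with Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study pure Nash equilibria in public goods games on undirected graphs when agents may be indifferent. Such a game is given by a pattern which states, for each number of productive neighbors, whether the best response is to produce, not to produce, or either. We prove a dichotomy for \emph{all} patterns, finite or infinite and with any set of ties. Either it is NP-hard to distinguish graphs that have an equilibrium from graphs in which every profile leaves some constant fraction of the agents dissatisfied, or this can be done in polynomial time for every constant. The hard patterns are those that admit two finite witnesses. When there are finitely many ties we make the criterion explicit, and it then also decides the complexity of the exact problem. For finite patterns we classify the non-trivial equilibrium problem as well, which answers the question of [Gilboa, 2023] on non-strict games.
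\end{abstract}

\section{Introduction}
In a public goods game on a graph, each node is an agent who decides whether to produce a costly good, and her gain from producing depends on how many of her neighbors do so. We consider the binary, fully homogeneous game on undirected graphs. Its incentives are summarized by a Best-Response Pattern, which lists the best response to each number of productive neighbors. Known classifications assume that the game is \emph{strict}, so that this response is unique. The assumption fails whenever the marginal benefit of the good equals its cost, which for piecewise linear benefits may happen on whole intervals. We drop it, and allow patterns $T:\N\to\{0,1,*\}$, where $*$ marks a \emph{tie}.

\vspace{0.1in}\noindent
{\bf Equilibrium problems:} Fix $T$. Given a graph, the \emph{exact} problem asks whether it has a pure Nash equilibrium. The \emph{non-trivial} problem asks for one in which some agent produces. The \emph{$\varepsilon$-gap} problem asks to distinguish graphs with an equilibrium from graphs in which every profile leaves more than an $\varepsilon$-fraction of the agents not playing a best response.
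\vspace{0.1in}

Papadimitriou and Peng \cite{PP} classified the strict patterns on directed graphs and asked about undirected graphs. There, equilibria always exist for monotonically decreasing patterns \cite{BK,GN,KS} and for the alternating pattern $[1,0,1,0,\dots]$ \cite{Sutner}. After partial results in \cite{GN}, and concurrently with \cite{KS}, Gilboa \cite{Gilboa} proved that the non-trivial problem is NP-complete for every strict, finite, non-monotone pattern. He left open the non-strict game, for which hardness was known when the pattern is part of the input \cite{YW}.

Equilibria are also a special case of Telle's $(\sigma,\rho)$-sets \cite{Telle}. These are node sets $S$ such that the number of neighbors in $S$ lies in $\sigma$ for nodes of $S$, and in $\rho$ for all other nodes. Games correspond to pairs with $\sigma\cup\rho=\N$. Deciding existence is NP-complete for finite non-empty $\sigma,\rho$ with $0\notin\rho$ \cite{Telle}, and the case $\sigma=\{0\}$ is classified in \cite{HKT}. Cofinite sets are treated in \cite{Focke} on graphs of bounded treewidth, where the lower bounds for the decision problem again require finite sets. Patterns with many ties are difficult because they constrain very little: under some of them an agent is content unless her number of productive neighbors is one of three values.

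Our main result covers every pattern. Informally, $T$ has a \emph{conflict} if some network can accommodate, in equilibrium, each of two groups of outside producers, but not their union.

\vspace{0.1in}\noindent
{\bf Theorem:} Let $T$ be any pattern. If some graph has no equilibrium and $T$ has a conflict, then the $\varepsilon$-gap problem is NP-hard for some $\varepsilon>0$, even on graphs of bounded degree, and so is the exact problem. Otherwise, the $\varepsilon$-gap problem is in P for every $\varepsilon>0$.
\vspace{0.1in}

Thus, for a pattern with a conflict, one graph without an equilibrium separates triviality from NP-hardness. A jump of this kind is known for bounded-occurrence SAT \cite{KST}, and dichotomies stated through finite witnesses appear in \cite{GK}. In two broad cases we replace the witnesses by a condition that can be read off the pattern.

\vspace{0.1in}\noindent
{\bf Theorem:} Let $T$ have finitely many ties. If $T[0]\neq1$, or if the ties can be broken so that $T$ becomes decreasing or alternating, then every graph has an equilibrium. Otherwise the exact problem is NP-hard.

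\vspace{0.1in}\noindent
{\bf Theorem:} For every finite pattern, with or without ties, the non-trivial problem is either in P or NP-complete, according to an explicit list (Theorem \ref{thm:nontrivial}).
\vspace{0.1in}

The last theorem is the non-strict characterization asked for in \cite{Gilboa}. All our reductions are many-one, whereas those of \cite{Gilboa} are Turing reductions. The second theorem fails with infinitely many ties: we exhibit a pattern under which every graph has an equilibrium, although no way of breaking its ties has this property.

Three questions remain open. First, the main theorem does not settle the \emph{exact} problem for a pattern that has no conflict but has a graph without an equilibrium. We know of no such pattern, and we show that it would need infinitely many ties and no two consecutive zeros. Second, we do not know whether the existence of the witnesses is decidable when, say, all but finitely many entries are ties. Third, we do not classify the non-trivial problem for infinite patterns with $T[0]\ne1$.

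Section \ref{sec:model} contains the definitions. Sections \ref{sec:hard} and \ref{sec:alg} prove the two halves of the main theorem. Section \ref{sec:ties} treats finitely many ties, and Section \ref{sec:nontrivial} treats non-trivial equilibria.

\section{Model and Definitions}\label{sec:model}
Graphs are finite, simple and undirected, and $0\in\N$. In a profile each node is \emph{on} (it produces, and plays 1) or \emph{off} (it plays 0). Its \emph{count} is its number of on neighbors.

\begin{definition}
A \emph{pattern} is a function $T:\N\to\{0,1,*\}$. We write
\[A=T^{-1}(0),\quad B=T^{-1}(1),\quad \sigma=\N\setminus A,\quad \rho=\N\setminus B.\]
A node is \emph{content} if it is on with count in $\sigma$, or off with count in $\rho$. A profile is a pure Nash equilibrium (PNE) if all nodes are content. We denote the exact, non-trivial and $\varepsilon$-gap problems by PNE($T$), NTPNE($T$) and GAP$_\varepsilon$($T$).
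\end{definition}

We call $T$ \emph{finite} if $\sigma$ is finite, \emph{eventually 1} if $\rho$ is finite, and \emph{two-sided} if both are infinite. We make no computability assumption on $T$.

\begin{definition}
$T$ is \emph{universal} if every graph has a PNE. $T$ \emph{contains} a strict pattern $T'$ if $T[j]\in\{T'[j],*\}$ for all $j$. $T$ is \emph{elementary} if $T[0]\neq1$, or $T$ contains a monotonically decreasing (possibly constant) strict pattern, or $T$ contains $[1,0,1,0,\dots]$.
\end{definition}

Elementary patterns are universal. If $T[0]\ne1$ the all-off profile is a PNE, and the other cases are in \cite{KS,Sutner}. If $T[0]\neq0$ and $T$ contains no decreasing pattern, then the numbers
\[a=\min A,\qquad b=\min\{j\in B: j>a\}\]
exist, and satisfy $a\ge1$, $a-1\in\sigma$, $a\in\rho$ and $b-1\in\rho$. We reserve the letters $a,b$ for them. In particular they exist for every non-universal $T$, and such a $T$ has $T[0]=1$.

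\begin{definition}
An \emph{instance} $(H,c)$ is a graph $H$ with an \emph{offset} $c_v\in\N$ that is added to the count of each node $v$. It is \emph{solvable} if it has a PNE. With $e_y$ the unit vector of a node $y$, the \emph{slice} of $y$ is $\{j\in\N:(H,c+je_y)\text{ is solvable}\}$.
\end{definition}

\begin{definition}
Let $H$ be a graph and let $I$ be a set of additional \emph{input} nodes, each adjacent to some nodes of $H$. Inputs need not be content. The \emph{relation} $R(H,I)$ consists of the sets $\alpha\subseteq I$ such that all nodes of $H$ can be made content when exactly the inputs in $\alpha$ are on. $T$ has a \emph{conflict} if some relation contains sets $\alpha,\beta$ but not $\alpha\cup\beta$.
\end{definition}

A unit of offset is the same as an on input with a single neighbor. Hence,
\begin{equation}\label{eq:conflict}
\text{if some slice contains $j\ge1$ but not $j+1$, then $T$ has a conflict.}
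\end{equation}
Indeed, give $y$ another $j+1$ inputs, and let $\alpha,\beta$ each omit a different one.

\begin{definition}
For a node $y$ of $(H,c)$, let $F_i$ be the set of actions of $y$ in the PNEs of $(H,c+ie_y)$. The triple $(H,c,y)$ is a \emph{Force-0-Gadget} if $F_1=\emptyset\ne F_0$, and a \emph{Force-1-Gadget} if $F_0=\emptyset\neq F_1$. We write $F$ for the non-empty set, and call the gadget \emph{rigid} if $|F|=1$.
\end{definition}

To \emph{attach} such a gadget to a new node $w$ is to add the edge $wy$. With a Force-0-Gadget, $w$ is off in every PNE, whatever its offset, and its slice is $\{j: j+f\in\rho\text{ for some }f\in F\}$. With a Force-1-Gadget, $w$ is on, and the same formula holds with $\sigma$. If $c\le c'$ and exactly one of $(H,c),(H,c')$ is solvable, then raising the offsets one unit at a time reveals a gadget. It is a Force-0-Gadget if $(H,c)$ is the solvable instance, and a Force-1-Gadget otherwise.

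Finally, consider a leaf with offset $i$. If $(T[i],T[i+1])=(0,1)$ it plays the action of its neighbor, and we call it a \emph{copier}. If $(T[i],T[i+1])=(1,0)$ it plays the opposite action, and we call it a \emph{negator}. A node with $i$ copiers and $i'$ negators has the slice
\begin{equation}\label{eq:slice}
\{j: j+i\in\sigma\ \text{ or }\ j+i'\in\rho\}.
\end{equation}

\section{Hardness of Patterns with a Conflict}\label{sec:hard}
In this section we prove the first half of the dichotomy.

\begin{theorem}\label{thm:hard}
Let $T$ be a non-universal pattern that has a conflict, is finite, or is eventually 1. Then there are $\varepsilon>0$ and $\Delta$ such that GAP$_\varepsilon$($T$), and hence PNE($T$), is NP-hard on graphs of maximum degree $\Delta$.
\end{theorem}

Throughout the section, $H_0$ is a graph without a PNE. We use two published results. By the PCP theorem, there is $\delta>0$ for which it is NP-hard to distinguish satisfiable 3CNF formulas from those in which every assignment violates a $\delta$-fraction of the clauses, even if each variable occurs five times \cite{Feige}. Next, let $\Gamma$ be a finite set of Boolean relations such that
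\begin{quote}
(S)\ \ for each of the operations $x\wedge y$, $x\vee y$, $\mathrm{maj}(x,y,z)$ and $x\oplus y\oplus z$, some relation of $\Gamma$ is not closed under it.
\end{quote}
Then every Boolean relation is defined by an existentially quantified conjunction of $\Gamma$-constraints on variables and the constants $0,1$ \cite{Schaefer}. Substituting these definitions for the clauses, we get the same kind of gap hardness for systems of $\Gamma$-constraints with constants, with a bounded number of occurrences of each variable.

All reductions in this section are \emph{local}. They build a bounded number of nodes for each variable and each constraint, and the degrees are bounded. A profile is decoded into an assignment, which satisfies a constraint whenever the nodes built for it and for its variables are content. Each discontent node therefore accounts for a bounded number of violated constraints, and the gap is preserved up to a constant factor.

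\subsection{Two-Sided Patterns}
We first show that the relations of $T$ are rich enough, and then that they can be imposed on freely chosen variables.

\begin{lemma}\label{lem:relations}
If $T$ is two-sided, non-universal, and has a conflict, then some finite set $\Gamma$ of relations $R(H,I)$ satisfies (S).
\end{lemma}

\begin{proof}
A conflict is a failure of closure under $\vee$. Join all nodes of $H_0$ to $3a$ inputs. Every set of $a$ inputs is in the relation, since $H_0$ can then be entirely off, but the empty set is not. Three disjoint sets of $a$ inputs rule out $\wedge$ and $\mathrm{maj}$.

Assume that all relations are closed under $x\oplus y\oplus z$, and let $P$ be a slice. Adding $\{1\},\{2\},\{3\}$ to a common set of inputs shows that $1\le j\in P$ implies $j+2\in P$. Adding $\{1,2\},\{2,3\},\{1,3\}$ shows that $j+2\in P$ implies $j\in P$. The sets $\emptyset,\{1\},\{2\}$ show that $0,1\in P$ implies $2\in P$. So an infinite slice is either $\N$ or a parity class.

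Take an unsolvable instance $(H,c)$ with the fewest nodes, and a node $y$ of it. For $i\in\{0,1\}$, fixing $y$ to $i$ leaves a solvable instance. Let $n_i$ be the count of $y$, including $c_y$, in a PNE of that instance. The slice of $y$ contains every $j$ with $n_1+j\in\sigma$, so it is infinite. It misses 0, so it consists of the odd numbers. Hence $n_1+j\in A$ and $n_0+j\in B$ for all even $j$. Since $A$ and $B$ are disjoint, $T$ eventually alternates between 0 and 1, so copiers and negators exist.

For $i\in A$ and $i'\in B$, the slice (\ref{eq:slice}) is infinite and misses 0, so it misses 2. Thus $A$ and $B$ are both closed under adding 2. Since $0\in B$, all even numbers are in $B$. Then $A$ is a non-empty set of odd numbers, so it contains all large odd numbers, and $B$ has no odd element. Therefore $T$ contains the alternating pattern, contradicting non-universality.
\end{proof}

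The difficulty in using $\Gamma$ is that edges act in both directions. A node representing a variable receives an unpredictable count from the gadgets that read it, and $\sigma,\rho$ may be arbitrarily sparse. We absorb this feedback by letting many identical copies of the construction share it. Gadgets that supply on neighbors on demand are also used, for finite and cofinite sets, in \cite{Focke}.

\begin{lemma}\label{lem:twosided}
Theorem \ref{thm:hard} holds for two-sided patterns.
\end{lemma}

\begin{proof}
We reduce from the gap problem for the set $\Gamma$ of Lemma \ref{lem:relations}. A constant 0 is implemented by deleting the corresponding input. A constant 1 is replaced by a fresh variable $z$ with the constraint $R(z,\dots,z)$, where $R$ is the relation of $H_0$ joined to $a$ inputs. Let $r$ be the largest arity.

Give each variable $2r-1$ \emph{variable nodes}. For each constraint $R(H,I)$, and each way of choosing distinct nodes of the appropriate variables as its inputs, add a copy of $H$. Call this graph $G_0$, and let $D\ge1$ bound the degrees of its variable nodes. The final graph will contain $G_0$, and the nodes of the copies of $H$ will get no further neighbors. Decode each variable by the majority of its nodes. For every constraint, some copy of $H$ reads only majority values, and if its nodes are content then the constraint is satisfied.

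It remains to extend $G_0$ so that every satisfying assignment gives a PNE. Such an assignment sets each variable node $v$ to the value $s_v$ of its variable, and makes all copies of $H$ content. We describe the extension together with this intended profile. Choose $p,q>D$ and $d_0,d_1\geq1$ with
\[p,\ p+d_0\in\sigma,\qquad q,\ q+d_1\in\rho.\]

\emph{Suppliers.} Give each variable node $v$ another $2D$ neighbors, $D$ of \emph{kind} 0 and $D$ of kind 1. Turn on just enough suppliers of kind $s_v$ to make the count of $v$ exactly $D$, and leave the others off. Now take $K=2q(p+1)d_0d_1$ disjoint copies of the graph, all with the same intended profile.

\emph{Collectors.} For each supplier of $v$, of kind $i$, split its $K$ copies into groups of size $d_i$. Join each group to a new node, a collector of kind $i$, that plays $1-s_v$. Every supplier now has count exactly 1. A collector of kind 0 has count $0$ or $d_0$ when it is on, and count 0 when it is off. A collector of kind 1 has count $0$ or $d_1$ when it is off, and count 0 when it is on.

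\emph{Padding.} Let $Z$ be the set of copies of one variable node, or of one supplier, or the set of collectors of one supplier. Put $h=D$, $1$ or $0$, respectively. All nodes of $Z$ play the same action, and $2q(p+1)$ divides $|Z|$. Place a $(p-h)$-regular graph on $Z$. Split $Z$ into groups of size $q$, and join each group completely to $q-h$ new nodes that play the opposite action. The number of these new nodes is even and larger than $p$, so we can place a $p$-regular graph on them.

A node of $Z$ now has count $p$ or $p+d_0$ if it is on, and $q$ or $q+d_1$ if it is off. A padding node has count $p$ if it is on and $q$ if it is off. So the intended profile is a PNE. The graph does not depend on the assignment, and the reduction is local.
\end{proof}

\subsection{Eventually Constant Patterns}

\begin{lemma}\label{lem:finitehard}
Theorem \ref{thm:hard} holds for finite patterns.
\end{lemma}

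\begin{proof}
Let $p=\max\sigma$, and reduce from 3SAT. Each variable gets a complete bipartite graph with sides of size $2p+1$, one side for each literal. For each clause, and each choice of $p+1$ nodes from the side of each of its literals, join a copy of $H_0$ completely to the chosen nodes. Given a satisfying assignment, turn on the sides of the true literals and nothing else. On nodes then have count 0 and off nodes have count above $p$, so this is a PNE.

Conversely, call a literal \emph{active} if more than $p$ nodes of its side are on. If the nodes of a variable are content, then at most one of its literals is active. If a clause has no active literal, some copy of $H_0$ is joined only to off nodes, and it has a discontent node.
\end{proof}

For patterns that are eventually 1 we need an unsolvable instance. We construct it together with its mirror image, which is used later.

\begin{lemma}\label{lem:instances}
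(i) If $T$ is finite and $a,b$ exist, there is an unsolvable instance.
(ii) If $T$ is eventually 1, $T[0]=1$ and $A\ne\emptyset$, there is a Force-0-Gadget, and in particular an unsolvable instance.
\end{lemma}

\begin{proof}
(i) Let $p=\max\sigma$ and $d=b-a$. Take a set $U$ of $d^2p+d$ nodes with offset $b$. For each $d$-subset of $U$, add $p+1$ \emph{outer} nodes with offset $a$, adjacent to that subset. Consider a PNE. If $d$ nodes of $U$ are on, their $p+1$ outer nodes have count $b$ and are on, which is too many. So at most $d-1$ nodes of $U$ are on, each with at most $p$ on neighbors. An outer node with no on neighbor has count $a$ and is off. Thus at most $(d-1)p$ outer nodes are on, and some off node of $U$ is adjacent to none of them. Its count is $b$, a contradiction.

(ii) Let $q=\max\rho$. Take a set $U$ of $a^2q+a$ nodes with offset $a$. For each $a$-subset of $U$, add $q+1$ outer nodes with offset 0, adjacent to that subset. Consider a PNE. If $a$ nodes of $U$ are off, their $q+1$ outer nodes are on, which is too many. So at most $a-1$ nodes of $U$ are off, each with at most $q$ on neighbors. An outer node whose neighbors are all on is off. Thus at most $(a-1)q$ outer nodes are on, and some on node of $U$ has count exactly $a$, a contradiction. If the offsets on $U$ are lowered to $a-1$, then turning on exactly $U$ gives a PNE. Hence a Force-0-Gadget exists.
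\end{proof}

\begin{lemma}\label{lem:cofinitehard}
Theorem \ref{thm:hard} holds for patterns that are eventually 1.
\end{lemma}

\begin{proof}
Let $q=\max\rho\geq a$. Offsets can be realized as follows. Replace each unit by a new neighbor $x$, which has $q+1$ leaves and is joined to a new clique of $q+1$ nodes. If $x$ is off then its leaves are on and its count exceeds $q$, so $x$ must be on. Conversely, if $x$ and the clique are on and the leaves best respond, then all these nodes are content.

Attach the gadget of Lemma \ref{lem:instances}(ii) to a node $o$. The slice of $o$ is finite and non-empty. If we give $o$ the largest offset in it, we obtain a Force-0-Gadget with $F=\{0\}$. A node with this second gadget attached is an \emph{observer}: it must be off, and its slice is exactly $\rho$.

Reduce from the ONE-IN-THREE relation $R$, which satisfies (S). Constants are not needed, as $R(x,x,y)$ forces $x=0$ and $y=1$. Give each variable $6q-1$ copies of $K_{q,q}$, each with one designated node. For each constraint, and each choice of $3q$ distinct designated nodes, $q$ for each argument, add an observer adjacent to them. Decode by majority. Since $jq\in\rho$ only for $j=1$, content nodes give a satisfied constraint. Given a satisfying assignment, turn on one side of each $K_{q,q}$, so that the designated node has the value of its variable. This extends to a PNE, because observers are off, $0\in\sigma$ and $q\in\rho$.
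\end{proof}

Lemmas \ref{lem:twosided}, \ref{lem:finitehard} and \ref{lem:cofinitehard} prove Theorem \ref{thm:hard}.

\section{An Algorithm for Conflict-Free Patterns}\label{sec:alg}
In this section we prove the second half of the dichotomy.

\begin{theorem}\label{thm:alg}
If $T$ is universal or has no conflict, then GAP$_\varepsilon$($T$) is in P for every $\varepsilon>0$.
\end{theorem}

The universal case is trivial, so assume that $T$ is non-universal and has no conflict. We show that every minimal obstruction to an equilibrium is joined to the rest of the graph by at most one edge. Small obstructions can then be found and removed, and each large one costs a single discontent node.

\begin{lemma}\label{lem:rigid}
There is no rigid Force-0-Gadget.
\end{lemma}

\begin{proof}
Attach such a gadget to a node $o$. If $F=\{0\}$, the slice of $o$ is $\rho$. It contains $b-1\geq1$ but not $b$, contradicting (\ref{eq:conflict}). If $F=\{1\}$, the slice contains $b-2$ but not $b-1$. Then $o$ with offset $b-2$ forms a Force-0-Gadget with $F=\{0\}$, and we are back in the first case.
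\end{proof}

Consequently, if a node plays one fixed action in all PNEs, whatever its offset, then its slice is closed upwards.

\begin{lemma}\label{lem:structure}
(i) $A$ has no two consecutive elements.
(ii) For every Force-0-Gadget and every $j\in\N$, some $f\in F$ satisfies $j+f\in\rho$.
\end{lemma}

\begin{proof}
(i) Otherwise there is $i\ge1$ with $i-1\in\sigma$ and $i,i+1\in A$. Suppose $i\geq2$. A graph without a PNE becomes solvable when all offsets are $a$, so a Force-1-Gadget exists. Attach it to a node $w$, which is then always on. For $f\in F$, the slice of $w$ contains $i-1-f\geq 0$ but not $i$, so it is not closed upwards, a contradiction.

Suppose $i=1$. Then $b\ge3$, and leaves with offset 0 are negators. By (\ref{eq:slice}), the slice of a node with $b-2$ leaves contains 1 but not 2, contradicting (\ref{eq:conflict}).

(ii) Attach the gadget to a node $o$. We must show that the slice of $o$ is $\N$. It contains $a-f$ for $f\in F$, and it is closed upwards. If it is not $\N$, then $o$ with a suitable offset forms a Force-1-Gadget with $F=\{0\}$. Attach that gadget to a node $w$. Then $w$ is always on and its slice is $\sigma$, which contains $a-1$ but not $a$, a contradiction.
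\end{proof}

\begin{definition}
A set $W$ of nodes of a graph $G$ is \emph{blocked} if its nodes cannot all be made content while all nodes outside $W$ are on. An \emph{obstruction} is an inclusion-minimal blocked set.
\end{definition}

\begin{lemma}\label{lem:obstruction}
An obstruction $W$ is connected, and at most one edge leaves it. If an edge leaves it from $y\in W$, then $(G[W],0,y)$ is a Force-0-Gadget.
\end{lemma}

\begin{proof}
Connectivity follows from minimality. Replace each edge leaving $W$ by a separate input, and let $e$ be one of these inputs, adjacent to $y$. By minimality, $W\setminus\{y\}$ can be made content when $y$ and all inputs are on. Since $W$ is blocked, the count of $y$ then lies in $A$. Turning $e$ off lowers this count by one and affects no other node. By Lemma \ref{lem:structure}(i), all of $W$ is now content. So the relation contains every set that omits exactly one input, but not the set of all inputs. With two or more inputs this is a conflict. With one input, it is the definition of a Force-0-Gadget.
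\end{proof}

\begin{proof}(Theorem \ref{thm:alg})
Let $L=\lceil1/\varepsilon\rceil$. As long as the current graph has an obstruction $W$ with $|W|\le L$, do the following. If no edge leaves $W$, reject. Otherwise, delete $W$ and its unique outside neighbor $o$. When no such obstruction remains, accept.

By Lemma \ref{lem:obstruction}, every obstruction is a component or one side of a bridge. So it suffices to test these sets by brute force, and to take a smallest blocked one. This takes time $2^{O(L)}n^{O(1)}$ on $n$ nodes, and reads only $T[0],\dots,T[L]$.

In every PNE the node $o$ is off, so a PNE restricts to a PNE of the remaining graph. Hence a graph with a PNE is accepted. Conversely, any profile of the remaining graph extends without new discontent nodes: turn $o$ off, and use Lemma \ref{lem:structure}(ii) to choose a PNE of $G[W]$ that makes $o$ content.

It remains to show that a graph with at most $n$ nodes, all of whose obstructions have more than $L$ nodes, has a profile with at most $n/L$ discontent nodes. Start with $U$ equal to the set of all nodes. While $U$ is blocked, choose an obstruction $W\subseteq U$. Let $y\in W$ be the endpoint of the edge leaving $W$, or any node of $W$ if there is no such edge. Turn $y$ on, make $W\setminus\{y\}$ content by minimality, and remove $W$ from $U$. Every removed node with a neighbor in $U$ is on. So once $U$ is not blocked, all its nodes can be made content. Only the nodes $y$ may be discontent, and there are at most $n/L\le\varepsilon n$ of them.
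\end{proof}

Theorems \ref{thm:hard} and \ref{thm:alg} together give the dichotomy. Theorem \ref{thm:hard} and Lemma \ref{lem:structure}(i) also give the following statement on the exact problem.

\begin{corollary}
If $T$ has two consecutive zeros, then either every graph has a PNE or PNE($T$) is NP-hard.
\end{corollary}

\section{Hardness of Patterns with Finitely Many Ties}\label{sec:ties}
In this section we determine which patterns with finitely many ties are universal.

\begin{theorem}\label{thm:ties}
Let $T$ have finitely many ties. If $T$ is elementary, then every graph has a PNE. Otherwise GAP$_\varepsilon$($T$) is NP-hard for some $\varepsilon>0$, and so is PNE($T$).
\end{theorem}

The main task is to build a graph without a PNE. Unsolvable instances are easy to find, but their offsets must be realized by nodes that are on regardless of their neighbor's action. There is one easy case:
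\begin{quote}
(C)\ \ If $T[0]=1$ and $i,i+1\in B$, then a node with $i$ leaves and one further neighbor is on in every PNE. So every unsolvable instance yields a graph without a PNE.
\end{quote}
In the other cases we realize the offsets in just one of many gadgets, without knowing in advance which.

\subsection{Finite Patterns}
Let $T$ be finite, $p=\max\sigma$ and $r=3p+1$. Assume that $a,b$ exist, and that $T[0]=1$ or $T[1]=1$. The second alternative is needed in Section \ref{sec:nontrivial}. Our graphs contain a clique $Z$. A \emph{pair} $(v,x)$ consists of two adjacent nodes outside $Z$, where the other neighbors of $x$ are nodes of $Z$ and $\ell$ leaves. Here $\ell=b-1$ if $T[0]=1$, and $\ell=0$ otherwise. In both cases, in a PNE,
\begin{equation}\label{eq:pair}
\text{if $x$ is off, it does not have exactly one on neighbor in $Z\cup\{v\}$.}
\end{equation}

\begin{lemma}\label{lem:silent}
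Suppose that each $z\in Z$ is adjacent to both nodes of $r$ disjoint pairs $(v,x)$, and that any other node of $Z$ is adjacent to at most two of these $r$ nodes $x$. Then in every PNE all of $Z$ is off, and in every pair, if $x$ is off then so is $v$.
\end{lemma}

\begin{proof}
Suppose $z$ is on. At most $p$ other nodes of $Z$ are on, so in at least $r-2p=p+1$ of its pairs, $z$ is the only on neighbor of $x$ in $Z$. By (\ref{eq:pair}), each of these pairs contains an on node. So the count of $z$ exceeds $p$, a contradiction. The last claim now follows from (\ref{eq:pair}).
\end{proof}

Let $(H,c)$ be the instance of Lemma \ref{lem:instances}(i), and number its units of offset $1,\dots,m$. In a \emph{dressed copy} of $H$, the $i$-th unit, say at $v_i$, is replaced by a new node $x_i$ that forms a pair with $v_i$. If $Z$ is off, then every dressed copy has an off node $x_i$, since $(H,c)$ is unsolvable.

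By the Hales--Jewett theorem \cite{HJ}, there is $n$ such that every $m$-coloring of $[r]^n$ has a monochromatic combinatorial line. Each line has $r$ points, and two lines share at most one point. A \emph{bank} is a set of dressed copies indexed by $[r]^n$. Color each copy by the index of an off node $x_i$. We get, under the hypothesis of Lemma \ref{lem:silent}:
\begin{quote}
(L)\ \ In every PNE, every bank has a line and an index $i$ such that $v_i$ and $x_i$ are off in all copies on the line.
\end{quote}

\begin{lemma}\label{lem:finitegraph}
A finite non-elementary pattern is not universal.
\end{lemma}

\begin{proof}
Here $T[0]=1$. Take one bank. For each line and each index $i$, put a node in $Z$ adjacent to the $r$ pairs $(v_i,x_i)$ on that line. Lemma \ref{lem:silent} applies. By (L), in a PNE some node of $Z$ is off with count 0, a contradiction.
\end{proof}

\subsection{Two-Sided Patterns}
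Let $T$ be two-sided and non-elementary, and choose $M\ge1$ such that $T$ has no ties at counts $\ge M$. Then $A$ and $B$ are infinite, and copiers and negators exist. An edge between a copier and a negator is an unsolvable instance. By (C), we may therefore assume in this subsection that $B$ has no two consecutive elements.

Call a set of nodes a \emph{block} if its nodes have identical neighborhoods and offsets. If their common count is at least $M$, they all play the same action. A \emph{pendant} of a block is a node adjacent to exactly that block. The pendants of such a block are always on if its size lies in $B$. They play the opposite action to the block if its size lies in $A$.

\begin{lemma}\label{lem:Hs}
There is a constant $R$ with the following property. For each $s\ge M$ there is a graph $H_s$, with at most $R$ marked nodes, that is unsolvable when the marked nodes have offset $s$ and all others have offset 0.
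\end{lemma}

\begin{proof}
Since $T$ does not contain the alternating pattern, we can fix $a_0\in A$ and $0<b_0\in B$ such that either $a_0$ is even, or $b_0$ is odd and $A$ has no even element. In the latter case $B$ contains all even numbers $\ge M$, and hence no odd number $\ge M$. Put $R=a_0+b_0+a_0b_0$.

Case 1: $s+e\in A$ for some $e\in\{0,b_0\}$. Take marked blocks $Y$ and $W$, of sizes $a_0$ and $e$, completely joined. If $e>0$, give $W$ a number $\ell'$ of pendants with $s+\ell'+a_0\in B$. Then $W$ is on when $Y$ is on, and plays $w=T[s+\ell']$ when $Y$ is off. If $e=0$, put $w=0$. Give $Y$ a number $\ell$ of pendants with $s+\ell+ew\in B$. If $Y$ is on, its count is $s+e\in A$. If it is off, its count is $s+\ell+ew\in B$. Both are impossible.

Case 2: $s,s+b_0\in B$. Then $a_0$ is even by the choice above, and $s+1\in A$, so marked leaves are negators. Consider a marked node with $b_0-1$ marked leaves and two further neighbors. If exactly one of these two is on, the node has count $s+1\in A$ when on and $s+b_0\in B$ when off. So the two neighbors play the same action. Take an unmarked node $y$ and $a_0/2$ triangles $y,x,x'$, where $x$ and $x'$ are nodes of this kind. All neighbors of $y$ then play the action of $y$. Its count is $0\in B$ if it is off and $a_0\in A$ if it is on, a contradiction.
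\end{proof}

To supply one of the offsets $s$, we need a source whose number of possible outputs is much smaller than the number of nodes reading it. The following covering argument is in the spirit of Lorentz's theorem on additive complements \cite{Lorentz}.

\begin{lemma}\label{lem:cover}
Fix $K$. For all large $n$ there is a finite $\Lambda\subseteq\N$ such that the number of $\lambda\in\Lambda$ with $\lambda+w\in B$ is at least 1 for $0\le w\le K+n$, and at most $n/R$ for every $w\ge0$.
\end{lemma}

\begin{proof}
Let $V=K+n$ and choose $\beta\in B$ with $\beta\ge2V$. The set $\{\beta-V,\dots,\beta\}$ satisfies the lower bound. If it violates the upper bound, then some interval $[f,f+V]$ with $f\ge V$ contains more than $n/R$ elements of $B$. For each $w\le V$, a uniformly random integer $\lambda\in[f-V,f+V]$ then has $\lambda+w\in B$ with probability greater than $1/(4R)$, provided $n>K$. By the union bound, some set of $\lceil4R\ln(V+1)\rceil$ values of $\lambda$ satisfies the lower bound. For large $n$, this set has at most $n/R$ elements.
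\end{proof}

\begin{lemma}\label{lem:twosidedgraph}
$T$ is not universal.
\end{lemma}

\begin{proof}
Fix $m\in B$ with $m\ge M$, put $K=M(M+m)$, and take $n$ and $\Lambda$ from Lemma \ref{lem:cover}. The graph has three parts.
\begin{itemize}
\item For each $\lambda\in\Lambda$, a block $C_\lambda$ of size $m$ with $\lambda$ pendants. Different blocks are completely joined. Let $C$ be the union of the blocks.
\item For each $0\le i<M+m$, a group of $M$ \emph{starters}. Each is joined to all of $C$ and has $\ell_i$ leaves, where $i+\ell_i\in B$.
\item The graphs $H_{um}$ for $1\le u\le n/R$, with all marked nodes joined to all of $C$.
\end{itemize}
Consider a PNE, and let $i$ nodes of $C$ be on. If $i<M+m$, all starters of group $i$ are on, since an off one would have count $i+\ell_i$. If $i\geq M+m$, each block has at least $M$ on neighbors in the other blocks. In both cases every node of $C$ has count at least $M$. So each block is entirely on or entirely off, and its pendants are on.

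Let $u$ blocks be on, and let $w\le K+n$ be the number of on starters and on marked nodes. If $u=0$, the block with $\lambda+w\in B$ is discontent. So $u\geq1$. Each on block $C_\lambda$ has count $\lambda+w+m(u-1)\in B$, and hence $u\le n/R$. The marked nodes of $H_{um}$ now receive exactly $um$ from $C$, contradicting Lemma \ref{lem:Hs}.
\end{proof}

\begin{proof}(Theorem \ref{thm:ties})
Let $T$ be non-elementary. If $T$ is finite, it is non-universal by Lemma \ref{lem:finitegraph}. If it is eventually 1, it is non-universal by Lemma \ref{lem:instances}(ii) and (C). If it is two-sided, it is non-universal by (C) or Lemma \ref{lem:twosidedgraph}. In the last case, choose $i,i'\geq0$ with $T[i+1]=1$, $T[i+2]=0$ and $T[i'+2]=1$. The slice (\ref{eq:slice}) contains 1 but not 2, so $T$ has a conflict. In all cases Theorem \ref{thm:hard} applies.
\end{proof}

\subsection{A Universal Pattern That Is Not Elementary}
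The assumption on the number of ties cannot be dropped from Theorem \ref{thm:ties}.

\begin{proposition}
The pattern $[1,0,*,1,*,*,*,\dots]$ is universal.
\end{proposition}

Every strict pattern that it contains is non-elementary, and hence hard by Theorem \ref{thm:ties}.

\begin{proof}
Here $A=\{1\}$ and $B=\{0,3\}$. We use induction on the number of nodes. A \emph{branch} at $v$ is a component of $G-v$ that is a tree and is joined to $v$ by exactly one edge. Its \emph{root} is the neighbor of $v$. It is \emph{flexible} if, when $v$ is off, it can be made content both with the root on and with the root off. If there is a flexible branch, delete it and $v$, and take a PNE of the rest. Turn $v$ off, and choose the root's action so that the count of $v$ avoids $\{0,3\}$.

Suppose no branch is flexible. We claim that, for either action of $v$, every branch at $v$ can be made content with its root $x$ playing the opposite action. Let $x$ have $j$ sub-branches, for which the claim holds by induction. If $v$ is off, turn $x$ on, with count 0. Moreover $j\in\{0,3\}$, since otherwise $x$ could also be off and the branch would be flexible. If $v$ is on, turn $x$ off, with count $j+1\in\{1,4\}$.

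Now turn on the 2-core of $G$, and one node in each component that is a tree. The remaining nodes form branches at these nodes, and we use the claim. Each chosen node has count 0 or at least 2, so it is content.
\end{proof}

\section{Non-Trivial Equilibria of Finite Patterns}\label{sec:nontrivial}
In this section we extend the characterization of \cite{Gilboa} to non-strict games.

\begin{theorem}\label{thm:nontrivial}
Let $T$ be a finite pattern. Then NTPNE($T$) is in P in the following cases, and is NP-complete in all others.
\begin{enumerate}
\item All entries of $T$ are 0.
\item $T$ contains a decreasing pattern that begins with 1.
\item $k=\min\sigma$ is at most 2, and none of $T[0],\dots,T[k+1]$ equals 1.
\end{enumerate}
\end{theorem}

Let $k=\min\sigma$ and $p=\max\sigma$. The new difficulty is that, when $T[0]\ne1$, an equilibrium may be confined to a small part of the graph. For $k\geq3$ we prevent this by using degrees.

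\begin{lemma}\label{lem:k3}
If $k\ge3$, then NTPNE($T$) is NP-hard.
\end{lemma}

\begin{proof}
Reduce from ONE-IN-THREE 3SAT without negations \cite{Schaefer}. Introduce a new variable $\tau$, and a new variable $\bar x$ for each variable $x$. For each clause $(x,y,z)$, form the two \emph{sums} $(k-1)\tau+x+y+z$ and $(p-1)\tau+x+y+z$. For each $x$, form three copies of the sum $(k-1)\tau+x+\bar x$. Represent each sum by $k-2$ independent nodes. For each occurrence of a variable in a sum, counted with multiplicity, add a node adjacent to these $k-2$ nodes. Connect the occurrences of each variable in a cycle.

Given a satisfying assignment, set $\tau=1$ and $\bar x=1-x$. Turn on all sum nodes and the cycles of the true variables. On nodes have count $k$ or $p$, and off nodes have count $k-2$, so this is a PNE.

Conversely, occurrence nodes have degree $k$, so if one is on then so are all its neighbors. In particular each cycle is entirely on or entirely off. If $\tau$ is on, then all sum nodes are on, their counts lie between $k$ and $p$, and each clause has exactly one true variable. If $\tau$ is off, the nodes of the sums $(k-1)\tau+x+\bar x$ have count at most $2<k$ and are off. Then all cycles are off, hence all nodes are off, and the PNE is trivial.
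\end{proof}

In the remaining hard cases with $T[0]\neq1$ we have $k\le2$, and $t=\min B$ satisfies $1\le t\le k+1$. If $k=0$, then $a$ and $b$ exist as well. We now build a gadget that can only be entirely off.

\vspace{0.05in}\noindent
\textit{Silence-Gadget}: a fixed graph attached to a set $I$ of $t$ nodes, with two properties. In every PNE of any graph containing it, all its nodes are off and fewer than $t$ nodes of $I$ are on. Conversely, if all its nodes are off and fewer than $t$ nodes of $I$ are on, then its nodes are content.
\vspace{0.05in}

The second property holds for any graph, since all counts are then below $t$.

\begin{lemma}\label{lem:silence}
In these cases a Silence-Gadget exists.
\end{lemma}

\begin{proof}
Case 1: $k\ge1$. Put $L=(p+1+t)(p+1)$. Take a large clique $K$ and an independent set $J$ of the same size. Include each edge between two different sets among $I,J,K$ independently with probability $1/2$. With positive probability the following holds. For every set of at most $L$ nodes of $K\cup I$ and every subset of it, more than $L$ nodes of $J$ are adjacent to exactly that subset of it, and the same is true with $J$ and $K$ exchanged. Fix such a graph.

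In a PNE, let $S$ be the set of on nodes in $I\cup J\cup K$. At most $p+1$ of them lie in $K$. Each on node of $J$ has an on neighbor in $K\cup I$, and each on node has at most $p$ on neighbors. So $|S|\le L$. If $|S\setminus J|\ge t$, some off node of $J$ has count exactly $t$. If $|S\setminus J|<t\le|S|$, some off node of $K$ is adjacent to exactly $t-|S\cap K|$ nodes of $S\setminus K$, and has count exactly $t$. Both are impossible, so $|S|<t\le k+1$. An on node of $J\cup K$ would have $k$ neighbors in $S$, so there is none.

Case 2: $k=0$. Then $t=1$ and $T[1]=1$, and we write $I=\{o\}$. We use the dressed copies of Section \ref{sec:ties}. Let $Q$ be a large prime, and identify $[r]^n$ with a subset of $\mathbb F_Q$. Take a dressed copy for each element of $[r]^n\times\mathbb F_Q$. Each of the $Q^2$ affine functions $g$ on $\mathbb F_Q$ defines a bank $\{(u,g(u)):u\in[r]^n\}$, and two banks share at most one copy. Call $o$ and all nodes of the dressed copies \emph{watched}. There are $O(Q)$ of them, so each can be assigned its own bank.

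For each watched node $y$, each line of its bank and each index $i$, put a node in the clique $Z$. It is adjacent to $y$ and to the $r$ pairs $(v_i,x_i)$ on that line. Any other node of $Z$ is adjacent to at most two of these nodes $x_i$, one through its own line and one as its watched node. By Lemma \ref{lem:silent}, $Z$ is off in every PNE. If a watched node $y$ were on, then (L) for its bank would give an off node of $Z$ with count exactly $1\in B$. So all watched nodes are off.
\end{proof}

\begin{proof}(Theorem \ref{thm:nontrivial})
Membership in NP is clear. In case 1 the answer is always no. In case 2 every non-empty graph has a non-trivial PNE. In case 3, a non-trivial PNE requires a node, an edge or a cycle, for $k=0,1,2$ respectively. Conversely, turn on one node, one edge, or a shortest cycle. The on nodes have count $k$. The off nodes have count at most $k+1$, because a node with three neighbors on a cycle of length at least 4 lies on a shorter cycle. So this profile is a PNE.

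Suppose none of the three cases holds. If $T[0]=1$, then every PNE is non-trivial, and a finite pattern cannot contain the alternating one, so Theorem \ref{thm:ties} applies. If $k\ge3$, Lemma \ref{lem:k3} applies. Otherwise Lemma \ref{lem:silence} applies, and we reduce from 3SAT.

Give each literal a \emph{side} of at least $2p+1$ nodes that is a disjoint union of $(k+1)$-cliques, and join the sides of complementary literals completely. Call these the \emph{main} nodes. For each clause, each set $C$ consisting of $p+1$ nodes from the side of each of its literals, and each set $D$ of $t$ main nodes, add an \emph{observer} $o$ adjacent to $C\cup D$. For each set $D'$ of $t-1$ main neighbors of $o$, attach a Silence-Gadget to $D'\cup\{o\}$. The graph has polynomial size, since $t\le3$.

Given a satisfying assignment, turn on exactly the sides of the true literals. On nodes have count $k$. The off main nodes and the observers have count above $p$, and the Silence-Gadgets are content. So this is a non-trivial PNE.

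Conversely, consider a non-trivial PNE. All Silence-Gadgets are off. An on observer would have at least $k\ge t-1$ on main neighbors, which one of its Silence-Gadgets forbids. So only main nodes are on, and there are at least $k+1\ge t$ of them. Let $D$ consist of $t$ on nodes. Call a literal true if more than $p$ nodes of its side are on. Two complementary literals cannot both be true. If a clause had no true literal, we could choose its set $C$ to be entirely off. The observer of $C$ and $D$ would then be off with count $t\in B$, a contradiction. So the formula is satisfiable.
\end{proof}

\end{document}
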